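\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\newtheorem{claim}[thm]{Claim}
\newtheorem{Q}[thm]{Question}

\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\hh}{{\mathrm H}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\nonint}{\mathrm{ni}}

\begin{document}

\title{Connectedness of Severi loci of K3 surfaces in all classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, on a complex K3 surface of Picard rank one, the curves of geometric genus at most $g$ in any multiple of the polarization form a connected set as soon as $g \geq 2$.
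\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties in this paper are complex.

The Severi problem for a surface asks for the irreducible components of the family of integral curves of given class and geometric genus. Harris solved it for the plane \cite{Ha86}. On a very general K3 surface, these families are conjectured to be irreducible in positive genus. Zahariuc \cite{Za22} settled the analogous question for the primitive class of a general abelian surface, where the components correspond to isogenies. For the primitive class of a general K3 surface, Bruno and Lelli-Chiesa \cite{BL21} then showed that the closure of the Severi variety is connected in genus at least $1$, and irreducible in genus at least $4$.

For multiples of the primitive class, the global results known to us require the number of nodes to be a small fraction of the arithmetic genus \cite{Ke13, De20}. There is a good reason for this gap. In the primitive case every member of the linear system is integral, and one can specialize to surfaces on which curves split in very few ways. A higher multiple contains non-reduced curves, supported on rational curves whose singularities are unknown: Chen's nodality theorem \cite{Ch02} is a statement about the primitive class.

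The goal of this paper is to prove connectedness in every class, down to genus $2$.

Let $(X,L)$ be a primitively polarized K3 surface. We define the \emph{Severi locus}
$$ \Sigma_g = \Sigma_g(X,nL) \subseteq |nL| $$
to be the closed set of cycles $f_*[C]$ of genus $g$ stable maps $f:C \to X$. Its integral members are exactly the integral curves of geometric genus at most $g$.

\begin{thm}\label{thm: main}
Let $(X,L)$ be a primitively polarized K3 surface, $n \geq 1$ and $g \geq 2$.
\begin{enumerate}
\item If $\Pic(X) = \zz L$, then $\Sigma_g(X,nL)$ is connected.
\item For arbitrary $X$, all integral curves of geometric genus at most $g$ in $|nL|$ lie in a single connected component of $\Sigma_g(X,nL)$.
\end{enumerate}
\end{thm}

In particular, any two integral rational curves in an ample linear system, on any K3 surface, are joined by a connected family of curves of geometric genus at most $2$. In Picard rank one, every integral curve of genus $g \geq 2$ in $|nL|$ can be moved to $n$ times a rational curve in $|L|$ without the genus ever exceeding $g$.

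Theorem \ref{thm: main} falls short of the irreducibility conjecture, which we do not prove. For $n \geq 2$, the locus $\Sigma_g$ has components whose general member is reducible, and our paths may pass through them. The theorem is false for $g=0$, and our proof misses $g=1$; see Question \ref{Q: genus one}.

We do not degenerate the surface. Instead, we use descending induction on $g$, starting from the complete linear system. The inductive step has two parts.

First, a component of the genus $g$ Severi variety has $g$ moduli, and a subvariety of ${\mathcal M}_g$ of dimension $g$ has only one end (Proposition \ref{prop: one end}). This is the connectedness counterpart of Diaz's bound \cite{Di84}, and it is predicted by Looijenga's conjecture that ${\mathcal M}_g$ is a union of $g-1$ affine open sets; see \cite{Mo17}. Our proof builds on the foliation with which Grushevsky and Krichever reproved Diaz's theorem \cite{GK09}.

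Second, a curve on $X$ can degenerate while its stable model stays smooth, and we must show that such degenerations do not form isolated islands (Claim \ref{claim: key}). The leading term of the symplectic form attaches a spectral curve to each of them, much as the bubbling in \cite{Ch02, Za22} resolves multiple elliptic fibers. This leading term can be studied with no information on the singularities of rational curves.

\section{Severi varieties and their boundaries}

Until \S\ref{ssec: specialization}, we work in the following situation.

\begin{sit}\label{sit: main}
The pair $(X,L)$ is very general. Thus $\Pic(X) = \zz L$, and the Hodge group of the transcendental cohomology $T(X)$, of rank $21$, is the full special orthogonal group. We fix a nonzero holomorphic $2$-form $\sigma$ on $X$.
\end{sit}

\subsection{Equigeneric families}

Let $f:\CC \to X$ be a family of maps from smooth curves over a smooth base $S$, and let $C$ be the fiber over $s$. Contracting $f^*\sigma$ with local lifts of $v \in T_sS$ gives a form $\eta_v \in \hh^0(K_C)$. It vanishes if and only if $v$ induces the zero normal deformation at general points of $C$. We use two standard facts; see \cite{DS17, KT14}.
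\begin{enumerate}
\item[(D1)] If the maps are birational onto their images, and the image determines $s$ up to finitely many choices, then $v \mapsto \eta_v$ is injective for general $s$. So integral curves of geometric genus $h$ move in dimension at most $h$, and each class contains finitely many rational curves.
\item[(D2)] The deformation space of a nonconstant map from a smooth genus $h$ curve to $X$ is the zero set of $k$ functions on a smooth germ of dimension $k+h$, for some $k$.
\end{enumerate}
By (D2), each branch of the deformation space has dimension at least $h$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, any two branches are joined by a chain of branches in which consecutive ones meet in dimension at least $h-1$.

\begin{lem}\label{lem: variation}
Let $S \subseteq |aL|$ be an irreducible family of integral curves of geometric genus $h \geq 1$, with $\dim S>0$.
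\begin{enumerate}
\item If the normalizations are all isomorphic, then $h \geq 512$ and $\dim S \leq 2$.
\item If $\dim S \geq h-1$, then the moduli map of $S$ is generically finite.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C$ be the normalization. A product of curves $C \times T$ dominates $X$, so the simple Hodge structure $T(X)$ embeds into $\hh^1(C) \otimes \hh^1(T)$. We now use the universality of the Kuga--Satake construction, due to van Geemen and Voisin \cite{GV16}. In Situation \ref{sit: main}, it says that if $T(X) \subseteq H \otimes H'$, with $H,H'$ polarizable of weight one and $H$ simple, then $H$ is a factor of the Kuga--Satake structure of $X$, and $\dim H \geq 2^{10}$. So $\mathrm{Jac}(C)$ has an isogeny factor of dimension at least $512$, taken from a finite list which depends only on $X$.

After a generically finite base change, the family is a map $f: C \times S \to X$. A vector $v \in T_sS$ gives a section $\xi_v$ of $f_s^*T_X$, and $\sigma(\xi_v,\xi_w)$ is constant on $C$. If one of these constants is nonzero for general $s$, then $f_s^*T_X$ is trivial, so $\dim S \leq 2$. Otherwise, $f(p,\cdot):S \to X$ has rank one for general $p \in C$. The nonzero $1$-form $v \mapsto \eta_v(p)$ is holomorphic on a smooth compactification of $S$ and vanishes on the fibers of $f(p,\cdot)$. These fibers therefore form a pencil with irrational base. There are only countably many such pencils, so the kernel of $v \mapsto \eta_v(p)$ does not depend on $p$. By (D1), $\dim S = 1$.

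(2) Suppose that the general fiber has positive dimension. By the above, after a generically finite base change, the Jacobians have a constant isogeny factor. Let $H_0 \subseteq \hh^0(K_C)$ be its space of forms, so that $\dim H_0 \geq 512$. Let $q_v$ be the derivative of the period map along $v$, seen as a symmetric bilinear form on $\hh^0(K_C)$. Since $f^*\sigma$ is closed,
$$ q_v(\eta_w,\cdot) = q_w(\eta_v,\cdot), $$
as in the cubic condition of Donagi and Markman \cite{DM96}. If $\eta_v \in H_0$, the right hand side vanishes for all $w$. The forms $\eta_w$ span a subspace of codimension at most one, so $q_v$ is then confined to a fixed space of dimension at most one. Hence the fibers of the period map have dimension at least $510$. By Torelli's theorem, this contradicts (1).
\end{proof}

\subsection{Ends of subvarieties of the moduli space of curves}

Let $g \geq 2$, let $M$ be the moduli space of smooth genus $g$ curves with level $3$ structure, and let $\CC \to M$ be the universal curve. For points $P,Q$ of a fiber $C$, set
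$$ \kappa(P,Q) = \log|{\mathsf E}(P,Q)|^2 - 2\pi \, (\mathrm{Im}\,z)^{\mathsf T}(\mathrm{Im}\,\tau)^{-1}(\mathrm{Im}\,z). $$
Here ${\mathsf E}$ is the prime form \cite{Fa73} in local coordinates, $\tau$ is the period matrix, and $z$ is the Abel--Jacobi vector of $P-Q$. Let $\rho$ be the length density of the hyperbolic metric in the same coordinates. Then
$$ u(P,Q) = \kappa(P,Q) + \log \rho(P) + \log \rho(Q) $$
is a well-defined continuous function $\CC \times_M \CC \to [-\infty,\infty)$, equal to $-\infty$ on the diagonal and smooth elsewhere. Off the diagonal,
\begin{equation}\label{eqn: levi}
dd^c u = \Psi - \theta,
\end{equation}
where $\Psi = dd^c(\log \rho(P) + \log \rho(Q))$, and $\theta$ is the pullback under $P-Q$ of the Betti form of the universal Jacobian. The form $\Psi$ is K\"ahler by Wolpert's curvature formula \cite{Wo86}. The Betti form is semipositive of rank $g$. It vanishes on the \emph{Betti leaves}, the local holomorphic sections with constant real coordinates.

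We also need a growth estimate. Up to a constant, $\theta$ is the curvature of the biextension metric, whose local weights have logarithmic growth along a normal crossings boundary \cite{BHJ18}. By the Schwarz lemma, $\log \rho$ is bounded above in local frames of the dualizing sheaf of a stable family. So $u$ is bounded above by a function of logarithmic growth.

\begin{lem}\label{lem: unbounded}
The maximum of $u$ on $C \times C$ tends to $+\infty$ as $C$ leaves the compact subsets of $M$.
\end{lem}

\begin{proof}
The function $\frac12(\kappa(\cdot,P) - \kappa(\cdot,Q))$ is harmonic on $C$, apart from opposite logarithmic poles at $P$ and $Q$. So the extremal distance between the coordinate discs of radius $\epsilon$ around $P$ and $Q$ is $(\kappa(P,Q) - 2\log \epsilon)/2\pi + o(1)$. By superadditivity of extremal distance, $\kappa(P,Q)/2\pi$ is at least the extremal distance between the discs of radius $1$, if these are disjoint.

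Let $C$ have a closed geodesic of small length $\ell$. Its collar is a flat cylinder of circumference $2\pi$ and length comparable to $1/\ell$, on which $\rho \geq \ell/2\pi$. Place $P$ and $Q$ at one third and two thirds of its length. There is a piecewise linear function of the length coordinate which is $1$ on the unit disc around $P$, $0$ on the one around $Q$, and $\frac12$ outside the collar, and whose Dirichlet energy is $O(\ell)$. Hence $u(P,Q) \geq c/\ell + 2\log(\ell/2\pi)$ for a constant $c>0$.
\end{proof}

Part (1) below is Diaz's theorem, and the proof is a form of the one in \cite{GK09}.

\begin{prop}\label{prop: diaz}
Let $Z \subset M$ be a complete irreducible subvariety.
\begin{enumerate}
\item We have $\dim Z \leq g-2$.
\item If the general curve in $Z$ has a map of degree at least $2$ onto a curve of genus $g' \geq 2$, then $\dim Z \leq g-g'-1$.
\end{enumerate}
\end{prop}

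\begin{proof}
In (1), let $Y$ be the family of all pairs $(P,Q)$ over $Z$, and let $k=g$. In (2), replace $Z$ by a normal finite cover on which the maps are generically defined. Let $Y$ be the closure of a non-diagonal component of the family of pairs with the same image, and let $k=g-g'$. The Prym varieties extend to an abelian subscheme of the Jacobian over $Z$.

In both cases, $Y$ is complete and finite over $\CC \times_M \CC$, and $P-Q$ maps it into a torsion translate of an abelian scheme of relative dimension $k$. Take a point where $u|Y$ is maximal. The preimage of the Betti leaf through its image has dimension at least $\dim Y - k$, and $dd^cu = \Psi$ on this preimage. The maximum principle gives $\dim Y \leq k$. Finally, $\dim Y$ is $\dim Z+2$ in (1) and $\dim Z+1$ in (2).
\end{proof}

The next proof uses non-pluripolar products $\langle \cdot \rangle$ of closed positive $(1,1)$-currents on a projective manifold of dimension $m$ \cite{BEGZ10}. They are positive and multilinear. For currents which are smooth on a Zariski open set, they are the ordinary products on that set. We need two theorems.
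\begin{enumerate}
\item[(P1)] The mass $\int \langle T_1 \wedge \cdots \wedge T_m \rangle$ does not increase when each $T_i$ is replaced by a more singular positive current in the same class \cite[Theorem 1.1]{DDL18}.
\item[(P2)] If $\int \langle T^m \rangle > 0$, then the class of $T$ contains a K\"ahler current which is more singular than $T$ \cite[\S3]{DX24}.
\end{enumerate}

\begin{prop}\label{prop: one end}
Let $S$ be an irreducible variety of dimension at least $g$, with a proper morphism to $M$ which is generically finite onto its image. Let $U_1,U_2 \subset S$ be disjoint open sets, in the analytic topology, whose union has compact complement. Then one of them is relatively compact.
\end{prop}

\begin{proof}
Suppose that neither is. We may assume that $S$ is smooth and quasi-projective. Let $Y = S \times_M \CC \times_M \CC$, of dimension $m \geq g+2$. Let $\overline Y$ be a projective normal crossings compactification, with K\"ahler form $\omega$. The maximal rank $k$ of $\theta$ on $Y$ satisfies $k \leq g \leq m-2$.

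Choose $R$ greater than all values of $u$ over $S \setminus (U_1 \cup U_2)$. Let $\chi$ be a smooth convex function with $\chi = 0$ on $(-\infty,R]$ and $\chi' = 1$ on $[R+1,\infty)$. Let $u_i$ be $\chi(u)$ over $U_i$ and $0$ elsewhere. This is a smooth function on $Y$. Put $T_i = \theta + dd^c u_i$. Over $U_i$, \eqref{eqn: levi} gives
$$ T_i = (1-\chi'(u))\,\theta + \chi'(u)\,\Psi + \chi''(u)\, du \wedge d^cu \geq 0, $$
and elsewhere $T_i = \theta$. The local weights of $\theta$ and $T_i$ are plurisubharmonic and bounded above by functions of logarithmic growth. So these forms extend to closed positive currents on $\overline Y$.

By Lemma \ref{lem: unbounded}, $T_i = \Psi$ on a nonempty open set, so $\int \langle T_i^m \rangle > 0$. By (P2), there are more singular currents $T_i' \geq \delta \omega$ in the same classes, with $\delta>0$. By (P1),
$$ \int_Y T_1 \wedge T_2 \wedge \theta^k \wedge \omega^{m-k-2} \geq \int \langle T_1' \wedge T_2' \wedge \theta^k \wedge \omega^{m-k-2} \rangle \geq \delta^2 \int_Y \theta^k \wedge \omega^{m-k} > 0. $$
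However, at every point of $Y$, one of $T_1,T_2$ equals $\theta$. Since $\theta^{k+1}=0$, the first integrand vanishes identically.
\end{proof}

\subsection{Degenerate curves}\label{ssec: degenerate}

Fix $n$, and let $\Sigma_g^\nonint \subseteq \Sigma_g$ be the closed set of non-integral members. Any two curves on $X$ meet. Therefore, a cycle lies in $\Sigma_g$ if and only if it can be written as
\begin{equation}\label{eqn: presentation}
\textstyle \sum_i f_{i*}[C_i], \quad \text{with $C_i$ smooth and connected, and } \sum_i g(C_i) \leq g.
\end{equation}

We will use the following operation twice. Let $\Gamma \to X$ be the normalization of an integral curve of genus $h \geq 1$. It moves in dimension $h$. By Lemma \ref{lem: variation} and Proposition \ref{prop: diaz} (or the $j$-invariant, if $h=1$), we can move it along a path on which $\Gamma$ goes to infinity in moduli. The image tends to a cycle all of whose components have genus less than $h$. Any branched cover of $\Gamma$ can be transported along this path with constant topological type. The cover also goes to infinity in moduli, because a long essential annulus in $\Gamma$ contains a long subannulus without branch points. We call this operation \emph{degenerating $\Gamma$}.

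\begin{lem}\label{lem: non-integral}
If $\Sigma_g(X,aL)$ is connected for all $a<n$, then $\Sigma_g^\nonint$ is connected or empty.
\end{lem}

\begin{proof}
Write a point of $\Sigma_g^\nonint$ in the form \eqref{eqn: presentation}. Degenerate an irrational component of it, transporting the curves $C_i$ which cover that component. After finitely many such steps, we reach a sum $R_1 + \cdots + R_k$ of integral rational curves $R_i \in |a_iL|$, with $k \geq 2$. Fix a rational curve $R \in |L|$. One at a time, each $R_i$ can be joined to $a_iR$ within $\Sigma_g(X,a_iL)$. We arrive at $nR$ without leaving $\Sigma_g^\nonint$.
\end{proof}

Let ${\mathcal H} \to M$ be the scheme of maps $f:C \to X$ with $f_*[C] \in |nL|$. An irreducible component $V$ of ${\mathcal H}$ is a \emph{Severi component} if its general member is birational onto its image. It then has dimension $g$. Its \emph{boundary} $B(V) \subseteq |nL|$ is the set of limits of $f_*[C]$ along sequences in $V$ for which $C$ goes to infinity in $M$. By stable reduction,
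$$ B(V) \subseteq \Sigma_{g-1} \cup \Sigma_g^\nonint. $$

To keep track of the other limits, fix a projective embedding of $X$. Let ${\mathcal Q} \to M$ be the projective family of quasi-maps to the ambient space, of the relevant degree. A point of ${\mathcal Q}$ consists of a curve $C$, a map $f_0$ from $C$, and an effective \emph{base divisor} on $C$ which makes up the missing degree. Let $V^\flat$ be the normalization of the closure of $V$ in ${\mathcal Q} \times |nL|$. It is proper over $M$.

The stable limit along an arc tending to a point of $V^\flat$ consists of $f_0$ and of rational trees attached at the base points. So the cycle of this point is $f_{0*}[C]$ plus a sum of rational curves, and $f_0$ maps the base points into these rational curves. In particular, $V^\flat \to {\mathcal Q}$ is finite. We call the point \emph{degenerate} if it has base points, or if $f_0$ is not birational onto its image. The cycle of a degenerate point is non-integral or rational, so it lies in $\Sigma_{g-1} \cup \Sigma_g^\nonint$.

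\begin{lem}\label{lem: boundary}
Let $V$ be a Severi component.
\begin{enumerate}
\item The set $B(V)$ is nonempty and connected.
\item The points with nonzero base divisor form a closed subset of pure codimension one in $V^\flat$, possibly empty.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem: variation}, $V^\flat \to M$ is generically finite onto its image. So $B(V) \neq \emptyset$ by Proposition \ref{prop: diaz}. If two disjoint open sets of $|nL|$ separated $B(V)$, their preimages in $V^\flat$ would contradict Proposition \ref{prop: one end}.

(2) Given such a point, choose two general hyperplanes. Their intersection misses its cycle, hence also the nearby cycles. Near the point, the corresponding two sections of the quasi-map have a common zero exactly when there is a base point. So the locus is locally defined by their resultant.
\end{proof}

\subsection{Reduction of Theorem \ref{thm: main} to Claim \ref{claim: key}}

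The following statement will be proved in \S\ref{sec: smooth sources}.

\begin{claim}\label{claim: key}
Let $g \geq 3$, let $V$ be a Severi component, and let $N \subset V^\flat$ be a prime divisor consisting of degenerate points. Then $N$ is not complete.
\end{claim}

\begin{proof}[Proof of Theorem \ref{thm: main} in Situation \ref{sit: main}, assuming Claim \ref{claim: key}]
We use induction on $n$, and for each $n$ descending induction on $g$. For large $g$, we have $\Sigma_g = |nL|$. So let $g \geq 3$, and suppose that $\Sigma_{g-1}$ is disconnected. We will show that $\Sigma_g$ is disconnected too.

By Lemma \ref{lem: non-integral}, some connected component $\Sigma'$ of $\Sigma_{g-1}$ consists of integral curves. We thus have a decomposition into nonempty closed sets
$$ \Sigma_{g-1} \cup \Sigma_g^\nonint = \Sigma' \sqcup \Sigma''. $$
By Lemma \ref{lem: boundary}, the boundary of each Severi component lies in one of the two. We say accordingly that the component is of the \emph{first} or of the \emph{second kind}.

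\emph{Step 1. The union ${\mathcal H}'$ of the components of the first kind is open and closed in ${\mathcal H}$.} By the connectedness property following (D2), it suffices to consider $V$ of the first kind and another component $W$ of ${\mathcal H}$, such that $V \cap W$ has a component $N$ of dimension $g-1$. We must show that $W$ is of the first kind.

Suppose that the general member of $N$ is not birational. Then $N$ gives a divisor in $V^\flat$ whose cycles are non-integral. By Claim \ref{claim: key}, $B(V)$ contains a non-integral cycle, contrary to $B(V) \subseteq \Sigma'$. So the general member of $N$ is birational, and $W$ is a Severi component. By Lemma \ref{lem: variation} and Proposition \ref{prop: diaz}, $N$ goes to infinity in $M$. Hence $B(W)$ meets $B(V)$, as desired.

\emph{Step 2. All maps in ${\mathcal H}'$ are birational.} Suppose that one of them is a cover of degree $k \geq 2$ of the normalization $\Gamma$ of its image. By Step 1, all its deformations lie in ${\mathcal H}'$. If $\Gamma$ is rational, the cover deforms in dimension $2g-2+2k>g$, which is impossible. Otherwise, degenerating $\Gamma$ produces a non-integral cycle in the boundary of a component of the first kind, which is also impossible.

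\emph{Step 3. The cycle of a degenerate point of $V^\flat$ lies in the same set, $\Sigma'$ or $\Sigma''$, as $B(V)$.} If the point has no base points, its cycle is non-integral, and $V$ is of the second kind by Step 2. Otherwise, by Lemma \ref{lem: boundary}, the point lies on a prime divisor $N$ of degenerate points. The closure of the image of $N$ in $|nL|$ is connected and contained in $\Sigma' \sqcup \Sigma''$. It meets $B(V)$ by Claim \ref{claim: key}.

Now enlarge $\Sigma'$ by the closures of the images of the components of the first kind, and $\Sigma''$ by those of the second kind. The two enlarged sets are closed and cover $\Sigma_g$. By Step 3, every new point is an integral curve of geometric genus $g$. Such a curve determines its normalization map, and changing the level structure does not change the kind of a component. By Step 1, the two sets are therefore disjoint.
\end{proof}

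The rest of the paper is organized as follows. In \S\ref{sec: translates} we introduce the leading term of the symplectic form, and rule out one special degeneration, involving covers of elliptic curves. In \S\ref{sec: smooth sources} we reduce Claim \ref{claim: key} to that case, and then remove the genericity assumption on $X$.

\section{Translates of covers of elliptic curves}\label{sec: translates}

\subsection{The leading term of the symplectic form}

\begin{sit}\label{sit: leading}
Let $S$ be a smooth variety, $N = \{t=0\}$ a smooth prime divisor, and $\CC \to S$ a family of smooth projective curves. Let $f:\CC \dashrightarrow X$ be a dominant rational map, whose restriction to a general fiber is birational onto its image. Assume that the divisor $\CC_N$ does not dominate $X$. We shrink $S$ freely around the generic point of $N$.
\end{sit}

The restriction of a divisorial valuation to a subfield is trivial or divisorial. So there are a blowup $X' \to X$ and a smooth curve $D \subset X'$ such that $f$ induces a dominant map
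$$ F:\CC_N \dashrightarrow D. $$
The form $\Omega = f^*\sigma$ is holomorphic on all of $\CC$. Fix a nonzero rational $1$-form $\alpha$ on $D$. A \emph{log form} will mean a form with logarithmic poles along $\CC_N$.

\begin{lem}\label{lem: leading}
There are an integer $r \geq 1$ and a holomorphic $1$-form $\Lambda$ on $\CC_N$ with the following properties.
\begin{enumerate}
\item Locally along $\CC_N$, and for any extension of $\Lambda$, the form $\Omega - d(t^r\Lambda)$ is $t^{r+1}$ times a log form.
\item We have $\Lambda = y F^*\alpha$ for a rational function $y$, which has no pole along any prime divisor dominating $D$.
\item Let ${\mathcal A} \subset \CC$ be the closure of the preimage of a general member of a very ample linear system on $X$ or $X'$. Then $\Lambda$ pulls back to zero on every component of ${\mathcal A} \cap \CC_N$.
\item The restriction $\eta$ of $\Lambda$ to a general fiber of $\CC_N \to N$ is nonzero.
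\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ and $z$ be rational functions on $X'$ which are coordinates at a general point of $D = \{x=0\}$. Write $\sigma = x^{A-1} b \, dx \wedge dz$, where $A \geq 1$ and $b$ is a unit, and write $f^*x = t^j x_0 + \cdots$. Then (1) holds at general points of $\CC_N$, with
\begin{equation}\label{eqn: Lambda}
r = jA \quad \text{and} \quad \Lambda = A^{-1} x_0^A \, F^*(b \, dz).
\end{equation}
The form $t^{-r}\Omega$ is thus a log form everywhere, with residue $r\Lambda$. So $\Lambda$ is holomorphic and (1) holds everywhere. Part (2) follows, because $F^*\alpha$ is nonzero at a general point of a divisor dominating $D$.

The form $\Omega$ pulls back to zero on the normalization of ${\mathcal A}$. Taking residues of $t^{-r}\Omega$ there gives (3). If $\eta=0$, then $\Lambda$ is pulled back from $N$. Some component of ${\mathcal A} \cap \CC_N$ dominates $N$, so (3) would give $\Lambda=0$, contrary to \eqref{eqn: Lambda}.
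\end{proof}

\subsection{Functions with constant principal parts}

Let $E$ be an elliptic curve with flat coordinate $z$. We call a finite map $h:C \to E$ \emph{primitive} if it does not factor through an isogeny of degree greater than $1$.

\begin{lem}\label{lem: principal parts}
Let $h:C \to E$ be primitive, and let $z_1,\ldots,z_m \in E$. For $e$ in a small disc in $E$, assume that $h$ is unramified over the points $z_i-e$. Let $\varphi_e$ be a holomorphic family of meromorphic functions on $C$, of trace zero, with poles only over these points. If the principal parts of $\varphi_e$ in the coordinates $h+e-z_i$ are independent of $e$, then $\varphi_e=0$.
\end{lem}

\begin{proof}
Off the branch points, $h_*\cc$ is a semisimple local system. Since $h$ is primitive, every irreducible summand of its traceless part is \emph{ramified}, meaning that some local monodromy is nontrivial. This property survives pushing forward along an isogeny. After composing $h$ with an isogeny and deleting repetitions, we may thus assume that no difference $z_i-z_j$ with $i \neq j$ is torsion, and that $\varphi_e$ takes values in a sum of ramified irreducible summands of $h_*\cc$.

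A decomposition of $h_*\cc$ induces decompositions of $h_*{\mathscr O}_C$ and of its dual $h_*K_C$. So we may assume that $\varphi_e$ takes values in a single ramified irreducible summand ${\mathbb W}$. The corresponding summand of $h_*K_C$ has positive degree, equal to the sum of the local exponents in $[0,1)$. By Riemann--Roch it has a nonzero section $s\,dz$, where $s$ is a holomorphic section of ${\mathbb W}^\vee \otimes {\mathscr O}$ off the branch points.

The principal parts of $\varphi_e$ are given by flat sections $w_{ik}$ of ${\mathbb W}$ at $z_i-e$. After rescaling these by factorials, the residue theorem reads
\begin{equation}\label{eqn: residue}
\sum_{i,k} \left\langle w_{ik}, (\partial_z^k s)(z_i-e) \right\rangle = 0 \quad \text{for all $e$.}
\end{equation}
Let ${\mathbb W}_i$ be the pullback of ${\mathbb W}$ under $e \mapsto z_i-e$. By analytic continuation, the germs $(w_{ik})$ satisfying \eqref{eqn: residue} form a local subsystem of $\bigoplus_{i,k}{\mathbb W}_i$, on the complement of a finite set in $E$. The ${\mathbb W}_i$ are pairwise non-isomorphic: they are ramified at different finite sets, because the differences $z_i-z_j$ are not torsion.

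If this subsystem is nonzero, Schur's lemma shows that it contains all tuples $(c_kw)_k$ supported at a single index $i$, for some constants $c_k$ which are not all zero. Then $\sum_k c_k \partial_z^k s = 0$, so in a flat frame $s$ is an entire function of $z$. Every local monodromy therefore fixes the values of $s$. These values span ${\mathbb W}^\vee$ by irreducibility, which contradicts the fact that ${\mathbb W}$ is ramified.

Hence $\varphi_e$ has no poles. It is constant and has trace zero, so it vanishes.
\end{proof}

\subsection{Translates do not deform}

\begin{prop}\label{prop: translates}
In Situation \ref{sit: leading}, assume that $\dim S=2$ and that $\CC_N = C \times N$, with $g(C) \geq 2$. Then $F$ is not locally of the form
$$ F(p,e) = \nu(h(p)+e), $$
where $h:C \to E$ is a finite map to an elliptic curve, $\nu:E \to D$ is a morphism, and $e$ is a local analytic isomorphism from $N$ to $E$.
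\end{prop}

\begin{proof}
Suppose that it is. We may assume that $h$ is primitive. We work near a general point of $N$, with coordinates $(t,e)$ on $S$, and we write $z=h+e$.

By Lemma \ref{lem: leading}, $\Lambda$ is a multiple of $dz = dh+de$. Its coefficient of $de$ is holomorphic on $C$, so $\Lambda = c_0(e)\,dz$, with $c_0 \neq 0$. A curve of indeterminacy of the map $\CC \dashrightarrow X'$ lies on the divisors ${\mathcal A}$ of Lemma \ref{lem: leading}, so $z$ is constant on it if it lies in $\CC_N$. Hence there is a finite set $Z \subset E$ such that the map to $X'$ is holomorphic at the points of $\CC_N$ with $z \notin Z$. We enlarge $Z$ when convenient. Since $e$ is general, $h$ is unramified over $Z-e$.

Let $x$ and $z'$ be rational coordinates along $D=\{x=0\}$. Near the image under $\nu$ of a point of $E \setminus Z$, we regard $z$ as a function of $z'$. There is then a unique local function $w$ on $X'$ which vanishes on $D$ and satisfies $\sigma = dw \wedge dz$. Over a small disc in $E \setminus Z$, the nearby part of the fiber $C_{t,e}$ is a cover of the disc of degree $\deg h$. Let its sheets be $w=w_i(z,t,e)$, and let $x_i$ be the value of $x$ on the $i$-th sheet. For a vector field $v$ on $S$,
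\begin{equation}\label{eqn: sheets}
\eta_v = v(w_i)\,dz \quad \text{on the $i$-th sheet,}
\end{equation}
where $z$ is held fixed.

All $x_i$ have the same leading coefficient in $t$. Indeed, \eqref{eqn: Lambda} shows that $x_0^A$ is pulled back from $E$. So the intermediate cover generated by $x_0$ is unramified outside $Z$. It is unramified over $Z$ because $h+e$ is, and hence it is trivial by primitivity.

The sheets are distinct for $t \neq 0$, because $f$ is birational on $C_{t,e}$, and there are at least two of them. Let $\overline w$ be their mean, and write
$$ w_i - \overline w = t^\gamma \varphi + O(t^{\gamma+1}), $$
where $\gamma$ is the smallest order which occurs. This defines a nonzero function $\varphi = \varphi_e$ on $C$, of trace zero. It is holomorphic wherever $z \notin Z$. At ramification points, this follows from the maximum principle for the symmetric functions of the $t^{-\gamma}(w_i-\overline w)$.

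The function $\varphi$ is also meromorphic over $Z$. To see this, note that the leading term of $w_i-w_j$ is that of $x_i-x_j$, multiplied by that of $\partial w/\partial x$. The latter is a rational function on $C$. The former is the leading coefficient of the rational function $x(p)-x(p')$ on the variety $\{z'(p)=z'(p')\} \subset \CC \times_S \CC$, so it is rational on each component of $C \times_E C$.

By Lemma \ref{lem: leading}, $\eta_{t\partial_t} = rc_0t^r\,dh + O(t^{r+1})$ and $\eta_{\partial_e} = O(t^r)$. Fix a loop in $C$ on which $dh$ has nonzero period. There is a holomorphic function $c(t,e)$ such that, for
$$ v = \partial_e + c\,t\partial_t, $$
the form $\eta_v$ has period zero on this loop. By \eqref{eqn: sheets}, the traceless part of $\eta_v/dz$ is
$$ t^\gamma(\partial_e + \gamma c(0,e))\varphi + O(t^{\gamma+1}). $$
If $\eta_v$ had order less than $\gamma$, its leading coefficient would be a nonzero holomorphic form on $C$ pulled back from $E$, with period zero on our loop. This is impossible. So $(\partial_e + \gamma c(0,e))\varphi$ is the traceless part of $\eta'/dz$, for a holomorphic form $\eta'$ on $C$. In particular, it has no poles over $Z$.

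After multiplying $\varphi_e$ by an integrating factor depending only on $e$, its principal parts are therefore constant. Lemma \ref{lem: principal parts} gives $\varphi=0$, a contradiction.
\end{proof}

\section{Degenerations with smooth stable model}\label{sec: smooth sources}

\subsection{First reductions}\label{ssec: reductions}

Suppose that $N \subset V^\flat$ is a counterexample to Claim \ref{claim: key}. Its image $\overline N \subset M$ is complete. Let $T$ be a component of a general fiber of $N \to \overline N$, and let $C$ be the corresponding curve. Then
\begin{equation}\label{eqn: count}
\dim \overline N + \dim T = g-1,
\end{equation}
so $\dim T \geq 1$ by Proposition \ref{prop: diaz}. Since $V^\flat$ is normal, it is smooth at the general point of $N$. Given a general curve in $T$, we can apply Proposition \ref{prop: translates} to a general surface in $V^\flat$ containing it.

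\emph{First case: the curves $f_0(C)$ sweep out $X$.} The normalization $\Gamma$ of $f_0(C)$ then has genus $g' \geq 1$. The base points are mapped into a fixed finite union of rational curves. So $f_0$ determines a general point of $N$ up to finitely many choices.

If $f_0$ is birational, Lemma \ref{lem: variation}(2) gives $\dim T=0$. If $2 \leq g'<g$, the map $C \to \Gamma$ is constant along $T$ by de Franchis' theorem. Lemma \ref{lem: variation}(1) then gives $\dim T \leq g'-1$, which contradicts \eqref{eqn: count} and Proposition \ref{prop: diaz}(2). If $g'=1$, the modulus of $\Gamma$ is constant along $T$, and so is $f_0(C)$ by Lemma \ref{lem: variation}(1). The maps $C \to \Gamma$ then vary by translations, contrary to Proposition \ref{prop: translates}.

\emph{Second case: we are in Situation \ref{sit: leading}.} We keep the notation of Lemma \ref{lem: leading}. The map $f_0$ is the composition of $F$ with $D \to X$. Let $P \subset \CC_N$ be a component of the base divisor which dominates $N$. By Lemma \ref{lem: leading}(3),
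\begin{equation}\label{eqn: alternative}
\text{either $F$ is constant on $P$, or $y$ vanishes on $P$.}
\end{equation}
Hence the triple $(C,F,\cc\eta)$ determines a general point of $N$ up to finitely many choices. Over a dense open subset of $T$, write
$$ \Lambda|_{C \times T} = \eta + \lambda, $$
where $\lambda$ is the component along $T$. It is pulled back from $T$, because $C$ is compact.

Let $C'$ be the normalization of the \emph{spectral curve} $(F,y)(C) \subset D \times \pp^1$, and let $g'$ be its genus. The form $\eta$ descends to a nonzero holomorphic form on $C'$, so $g' \geq 1$. We claim that
\begin{equation}\label{eqn: fiber bound}
\dim T \leq g'-1 \ \text{ if } \lambda=0, \quad \text{and} \quad \dim T=1 \ \text{ if } \lambda \neq 0.
\end{equation}
If $\lambda=0$, then $F$ is constant along $T$ by Lemma \ref{lem: leading}(2). So is the intermediate curve $C'$, and only the line $\cc\eta \subseteq \hh^0(K_{C'})$ can vary. If $\lambda \neq 0$, then $\Lambda$ has no zeros over a general point of $N$. So the zeros and poles of $y$ on $C$ lie over a fixed finite subset of $D$, and $(C,F)$ determines $\cc\eta$ up to finitely many choices. Since $F$ is constant along $\ker \lambda$, this kernel is zero at a general point of $T$.

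If $2 \leq g'<g$, then \eqref{eqn: count} and \eqref{eqn: fiber bound} contradict Proposition \ref{prop: diaz}(2).

If $g'=1$, then $\lambda \neq 0$. A fixed curve has only countably many maps to elliptic curves, up to translation. So along $T$ the map $C \to C'$ is a translate of a fixed map $h:C \to E$, and $\eta$ is a multiple of $dh$. Locally on $T$, the form $\Lambda$ is then a multiple of $dh+de$, for some coordinate $e$. Thus $F$ is a function of $h+e$, contrary to Proposition \ref{prop: translates}.

\subsection{Proof of Claim \ref{claim: key}}

It remains to treat the second case when $C'=C$. After shrinking $N$, put $\widehat N = N \times \cc^*$, with coordinate $s$ on the last factor, and put $\widehat\Lambda = s\Lambda$. The maps $(F,sy)$ form a $g$-dimensional family of birational maps to $D \times \pp^1$, and $d\widehat\Lambda$ is the pullback of a nonzero rational $2$-form on this surface.

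For $v$ tangent to $\widehat N$, let $\zeta_v \in \hh^0(K_C)$ be the contraction of $d\widehat\Lambda$ with $v$. As in (D1), at a general point the map
\begin{equation}\label{eqn: iso}
T\widehat N \longrightarrow \hh^0(K_C), \quad v \longmapsto \zeta_v
\end{equation}
is injective, hence an isomorphism.

\begin{lem}\label{lem: lambda}
We have $\lambda=0$.
\end{lem}

\begin{proof}
Consider the local period map $\widehat N \to \hh^1(C,\cc)$ given by the class of $s\eta$. Its derivative is \eqref{eqn: iso}. So its image is a piece of a cone whose tangent space at each point is $\hh^{1,0}(C)$, and its Gauss map is the period map of $C$. The general fibers of a Gauss map are open subsets of linear spaces \cite[\S2]{GH79}. By Torelli's theorem, $\eta$ therefore defines a dominant, generically finite map
$$ T \dashrightarrow \pp(W) $$
to the space of lines in a linear subspace $W \subseteq \hh^0(K_C)$.

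Next, we show that $\widehat\Lambda$ descends to the image of $\widehat N$ in the Hodge bundle over $M$. Two sheets of $\widehat N$ over a general point of this image give two forms on the same local family of curves, with the same restriction to the fibers. Their difference is a $1$-form $\beta$ on the base, and they have the same forms $\zeta_v$. Both satisfy $\widehat\Lambda \wedge d\widehat\Lambda=0$, by Lemma \ref{lem: leading}(2). Evaluate this equation on a vertical vector and on local lifts of $v,v'$. We find that
$$ \widehat\Lambda(v)\,\zeta_{v'} - \widehat\Lambda(v')\,\zeta_v $$
is locally divisible by $\eta$. Subtracting, the global form $\beta(v)\zeta_{v'} - \beta(v')\zeta_v$ is divisible by $\eta$, so it lies in $\cc\eta$. If $\beta \neq 0$, then \eqref{eqn: iso} maps the hyperplane $\ker\beta$ into $\cc\eta$. This is impossible because $g \geq 3$.

Thus $s\lambda$ is pulled back from a rational $1$-form on $W$. On the other hand, let $\ell:T \to \Pic^d(C)$ be given by the line bundle of the quasi-map. Summing the statement of Lemma \ref{lem: leading}(3) over the $d$ points of a hyperplane section, we obtain
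$$ s\lambda = -\tfrac1d \langle s\eta, d\ell \rangle. $$
Now take traces along $T \dashrightarrow \pp(W)$. The left hand side gives a positive multiple of the descended form. The right hand side gives zero, since the trace of $\ell$ is a rational map from a projective space to an abelian variety, hence constant.
\end{proof}

\begin{lem}\label{lem: base points}
The map $F$ is constant on every component $P$ of the base divisor which dominates $N$.
\end{lem}

\begin{proof}
Otherwise $y$ vanishes on $P$, by \eqref{eqn: alternative}. It vanishes simply. If not, $d\widehat\Lambda$ would vanish along $P$, and by \eqref{eqn: iso} the canonical system of $C$ would have a base point. So at a general point of $P$, the variety $\CC$ has local coordinates $t,y,z,\ldots$ in which $P=\{t=y=0\}$ and $\Lambda = y\,dz$.

The preimages of two general hyperplane sections contain $P$, and have no common component through it. Choose a branch of each, and give general fixed values to the unnamed coordinates. The branches become distinct Puiseux series $y=y_i(t,z)$ of positive order in $t$. The form $\Omega$ vanishes on both. By Lemma \ref{lem: leading}(1), this means that
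$$ t\partial_ty_i + ry_i + t\,(b_0 + b_1 t\partial_ty_i + b_2\partial_zy_i) = 0, $$
where $b_0,b_1,b_2$ are holomorphic functions evaluated at $(t,y_i,z)$. Let $c(z)t^\gamma$ be the leading term of $y_1-y_2$. Subtracting the two equations gives $(\gamma+r)c=0$. This is absurd, because $\gamma$ and $r$ are positive.
\end{proof}

By Lemma \ref{lem: lambda}, the map $F:C \to D$ does not vary along $T$, and neither does $f_0$. By Lemma \ref{lem: base points}, the base divisor does not vary either. So $T$ is contracted by the finite map $V^\flat \to {\mathcal Q}$, although $\dim T \geq 1$. This contradiction proves Claim \ref{claim: key}, and with it Theorem \ref{thm: main} in Situation \ref{sit: main}. \qed

\medskip

The hypothesis $g \geq 3$ in Claim \ref{claim: key} was used only in the proof of Lemma \ref{lem: lambda}.

\begin{Q}\label{Q: genus one}
Does Claim \ref{claim: key} hold for $g=2$? A positive answer would extend Theorem \ref{thm: main} to $g=1$.
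\end{Q}

\subsection{Arbitrary K3 surfaces}\label{ssec: specialization}

Let $(X_0,L)$ be any primitively polarized K3 surface. Choose a polarized family $(X_t,L)$ over a smooth curve, with special fiber $X_0$, whose very general fiber is as in Situation \ref{sit: main}. Let ${\mathcal S}$ be the union of the components of the relative Severi locus which dominate the base. It is proper over the base, and its general fiber is connected. By Zariski's connectedness theorem, ${\mathcal S}_0 \subseteq \Sigma_g(X_0,nL)$ is connected.

Let $\Gamma \to X_0$ be the normalization of an integral curve of genus $h$ whose class is a multiple of $L$. By the relative form of (D2) \cite{KT14}, it deforms in dimension at least $h+1$ in the family. By (D1), which holds on every K3 surface, it deforms in dimension at most $h$ on $X_0$. So it deforms to the nearby fibers. Hence ${\mathcal S}_0$ contains every integral curve of geometric genus at most $g$ in $|nL|$, which proves part (2) of Theorem \ref{thm: main}.

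If $\Pic(X_0) = \zz L$, this argument applies to each component of a cycle of the form \eqref{eqn: presentation}, and the covers $C_i$ can be transported along the deformations. So ${\mathcal S}_0 = \Sigma_g(X_0,nL)$, which proves part (1). \qed

\begin{thebibliography}{BEGZ10}

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge--Amp\`ere equations in big cohomology classes}, Acta Math. \textbf{205} (2010)

\bibitem[BHJ18]{BHJ18} J. I. Burgos Gil, D. Holmes and R. de Jong, \emph{Singularities of the biextension metric for families of abelian varieties}, Forum Math. Sigma \textbf{6} (2018)

\bibitem[BL21]{BL21} A. Bruno and M. Lelli-Chiesa, \emph{Irreducibility of Severi varieties on K3 surfaces}, arXiv:2112.09398 (2021)

\bibitem[Ch02]{Ch02} X. Chen, \emph{A simple proof that rational curves on K3 are nodal}, Math. Ann. \textbf{324} (2002)

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza and C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity}, Anal. PDE \textbf{11} (2018)

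\bibitem[De20]{De20} T. Dedieu, \emph{Comment on: On the irreducibility of the Severi variety of nodal curves in a smooth surface, by E. Ballico}, Arch. Math. \textbf{114} (2020)

\bibitem[Di84]{Di84} S. Diaz, \emph{A bound on the dimensions of complete subvarieties of ${\mathcal M}_g$}, Duke Math. J. \textbf{51} (1984)

\bibitem[DM96]{DM96} R. Donagi and E. Markman, \emph{Cubics, integrable systems, and Calabi--Yau threefolds}, Israel Math. Conf. Proc. \textbf{9} (1996)

\bibitem[DS17]{DS17} T. Dedieu and E. Sernesi, \emph{Equigeneric and equisingular families of curves on surfaces}, Publ. Mat. \textbf{61} (2017)

\bibitem[DX24]{DX24} T. Darvas and M. Xia, \emph{The volume of pseudoeffective line bundles and partial equilibrium}, Geom. Topol. \textbf{28} (2024)

\bibitem[Fa73]{Fa73} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer (1973)

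\bibitem[GH79]{GH79} Ph. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979)

\bibitem[GK09]{GK09} S. Grushevsky and I. Krichever, \emph{The universal Whitham hierarchy and the geometry of the moduli space of pointed Riemann surfaces}, Surv. Differ. Geom. \textbf{14} (2009)

\bibitem[GV16]{GV16} B. van Geemen and C. Voisin, \emph{On a conjecture of Matsushita}, Int. Math. Res. Not. (2016)

\bibitem[Ha86]{Ha86} J. Harris, \emph{On the Severi problem}, Invent. Math. \textbf{84} (1986)

\bibitem[Ke13]{Ke13} M. Kemeny, \emph{The universal Severi variety of rational curves on K3 surfaces}, Bull. London Math. Soc. \textbf{45} (2013)

\bibitem[KT14]{KT14} M. Kool and R. P. Thomas, \emph{Reduced classes and curve counting on surfaces I: theory}, Alg. Geom. \textbf{1} (2014)

\bibitem[Mo17]{Mo17} G. Mondello, \emph{On the cohomological dimension of the moduli space of Riemann surfaces}, Duke Math. J. \textbf{166} (2017)

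\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland (1968)

\bibitem[Wo86]{Wo86} S. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986)

\bibitem[Za22]{Za22} A. Zahariuc, \emph{The Severi problem for abelian surfaces in the primitive case}, J. Math. Pures Appl. \textbf{158} (2022)

\end{thebibliography}
\end{document}
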